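\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{stretchalgorithm}[theorem]{Stretching Algorithm}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bits}{\{0,1\}}
\newcommand{\Hdh}{H_{\mathrm{dh}}}
\newcommand{\id}{\mathrm{id}}

\title{Stretching Demi-Bits by Counting Rejections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tzameret and Zhang \cite{TZ24} proved that parallel copies of any demi-bit give demi-bits $g:\bits^N\to\bits^{N+\lceil N^c\rceil}$, for each constant $0<c<1$. We give a simpler proof, which also yields a sharper bound.
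\begin{description}
\item[Stretching without hybrids:] Consider the least fraction of strings that a small nondeterministic circuit must reject if it rejects the whole image of a generator. One count of rows shows that this fraction is supermultiplicative under direct products. The stretching theorem follows, for the same generator and with exponential demi-hardness.
\item[Amplification:] The multiplicative bound stays useful for very weak generators, where the additive bound of the hybrid argument is vacuous. Together with hashing, it shows that a demi-bit exists as soon as some generator of stretch one forces nondeterministic circuits of size $2^{n^\varepsilon}$ to reject a $1/2+1/\mathrm{poly}(n)$ fraction of the strings.
\end{description}
\end{abstract}

\section{Introduction}

A basic test for any notion of pseudorandomness is whether one pseudorandom bit can be turned into many. For ordinary pseudorandom generators this is done with a hybrid argument. This note concerns demi-bits, for which direct counting turns out to be the better tool.

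\subsection{Pseudorandomness against nondeterministic adversaries}

Rudich \cite{Rud97} introduced \emph{super-bits} and \emph{demi-bits} while extending the natural proofs barrier \cite{RR97} to properties that have short certificates. A demi-bit is an efficient map from $n$ bits to $n+1$ bits such that no small nondeterministic circuit rejects its entire image while accepting a noticeable fraction of all strings. It is thus a hitting set generator against nondeterministic circuits (see Santhanam \cite{San20}).

The adversary may not accept even one generated string. A reduction has to preserve this requirement, and the usual hybrid argument does not. Rudich therefore asked whether one demi-bit can be stretched to two.

\subsection{Relations to earlier work}

Tzameret and Zhang \cite{TZ24} answered the question and obtained $N^c$ extra bits, by running a hybrid argument on a modified adversary that guesses seeds. We know of no other proof of their theorem. Later work on demi-bits and proof complexity \cite{RWZ26,Kra26} quotes it from \cite{TZ24}.

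Kraj\'{\i}\v{c}ek \cite{Kra22} had used the same parallel construction to stretch $\bigvee$-hard proof complexity generators. That notion assumes the hardness of the relevant disjunctions by definition, so his argument does not apply to demi-bits. The quantity we study is, up to normalisation, the number of strings that an adversary fails to certify as lying outside the image. This number is also central to the work of Li, Ren and Zhong \cite{LRZ26}, who turn demi-bits into proof complexity generators.

\section{Contributions and context}

\subsection{A short proof of the stretching theorem}

We reprove the main theorem of \cite{TZ24} directly from the definitions, in a quantitative form. Here $\Hdh$ denotes demi-hardness (Definition~\ref{def:dh}).

\begin{theorem*}[Informal; Theorem~\ref{thm:main}]
If $b$ has a circuit of size $t$ and $g$ applies $b$ to $m$ disjoint blocks of its seed, then $\Hdh(g)\ge \Hdh(b)/m-t$. Consequently one demi-bit yields $N^c$ demi-bits on seeds of length $N$, for each constant $0<c<1$.
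\end{theorem*}

\subsection{Application to weak demi-bits}

Proposition~\ref{prop:weak} builds a demi-bit from a generator that is only known to hit the sets of density above $1/2-1/\mathrm{poly}(n)$ accepted by small nondeterministic circuits. The closest result we know is in \cite{LRZ26}, where ``barely non-trivial'' demi-bits are converted into proof complexity generators. Our hashing step follows an idea of Ren, Wang and Zhong \cite{RWZ26}. The proof of the stretching theorem does not use this application.

\subsection{Technique overview}

The proof in \cite{TZ24} tracks \emph{acceptance} probabilities. It defines an indexed auxiliary adversary, writes a telescoping sum over hybrids, and selects an index with a large gap. It then splits the suffixes into two classes, shows by conditioning that one class accounts for the gap, and averages to fix a suffix in that class.

We count \emph{rejections}. View an adversary against a product of two generators as a matrix, with columns indexed by the first block and rows by the second. Call a row good if it is rejected in every column that the first generator can output. The good rows form a co-nondeterministic set containing the image of the second generator, so there are many of them. The rejected entries of a good row form a co-nondeterministic set containing the image of the first generator, so there are many of those too. Multiplying the two counts finishes the argument. We need no hybrid distributions and no conditioning, and we never select an index or a suffix.

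The generator is that of Tzameret and Zhang. So is the idea of guessing seeds in order to recognise the suffixes that give error-free tests, and iterating our lemma produces the same circuits as their proof. The row count is familiar from the minimum distance of product codes. Our contribution is to identify a quantity to which this count applies, so that it replaces their whole probabilistic analysis.

\section{Preliminaries and basic concepts}

\subsection{Notation and computational model}

The \emph{direct product} of maps $f$ and $h$ on bit strings of fixed lengths is $(f\times h)(x,w)=(f(x),h(w))$. We identify pairs with concatenations. We write $\id$ for the identity on strings of some fixed length, which may be zero.

Circuits are over a fixed finite complete basis that includes the constants $0$ and $1$. Size is the number of gates, inputs included. A \emph{nondeterministic} circuit has additional witness inputs. It \emph{accepts} a string if some witness makes it output $1$, and \emph{rejects} it otherwise. Fixing inputs to constants does not increase size. If $D$ has size $s$ and $f$ has a circuit of size $t$, then ``on input $z$, guess $x$ and run $D$ on $(f(x),z)$'' describes a nondeterministic circuit of size at most $s+t$.

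\subsection{Demi-bits}

A \emph{generator} is a family of maps $f_n:\bits^n\to\bits^{l(n)}$, with $l(n)>n$, computed by polynomial-size circuits. A nondeterministic circuit \emph{avoids} a map $f$ if it rejects every string in the image of $f$.

\begin{definition}[Demi-hardness and demi-bits \cite{Rud97}]\label{def:dh}
The \textbf{demi-hardness} $\Hdh(f)$ is the least positive integer $s$ such that some nondeterministic circuit of size at most $s$ avoids $f$ and accepts at least a $1/s$ fraction of its inputs. A generator is called \textbf{demi-bits} if $\Hdh(f_n)\ge 2^{n^\varepsilon}$ for some $\varepsilon>0$ and all large $n$. It is \textbf{a demi-bit} if moreover $l(n)=n+1$.
\end{definition}

\begin{definition}[Rejection rate]
The \textbf{rejection rate} $\rho_s(f)$ is the largest $\rho\in[0,1]$ such that every nondeterministic circuit of size at most $s$ that avoids $f$ rejects at least a $\rho$ fraction of its inputs.
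\end{definition}

By the definitions, $\rho_s(f)$ is non-increasing in $s$, we have $\rho_s(\id)=1$, and for every positive integer $s$,
\begin{equation}\label{eq:dictionary}
\Hdh(f)>s \quad\Longleftrightarrow\quad \rho_s(f)>1-1/s .
\end{equation}

\section{Stretching demi-bits}

We analyse the construction of Tzameret and Zhang unchanged.

\begin{stretchalgorithm}[\cite{TZ24}]\label{alg}
Let $b_n:\bits^n\to\bits^{n+1}$ be a demi-bit and let $0<c<1$. For seed length $N$, put $m=\lceil N^c\rceil$ and $n=\lfloor N/m\rfloor$, and define
\[
g_N=\underbrace{b_n\times\dots\times b_n}_{m}\times\,\id\;:\;\bits^N\to\bits^{N+m},
\]
where $\id$ acts on the remaining $N-mn$ bits.
\end{stretchalgorithm}

The analysis rests on one inequality, which holds for any two maps.

\begin{lemma}[Rejection rates multiply]\label{lem:product}
If $f$ has a circuit of size $t$, then for all $h$ and $s$,
\[
\rho_s(f\times h)\;\ge\;\rho_s(f)\cdot\rho_{s+t}(h).
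\]
\end{lemma}

\begin{proof}
Let $D(y,z)$ have size at most $s$ and avoid $f\times h$. Let $E(z)$ guess $x$ and run $D(f(x),z)$. Then $E$ avoids $h$, so it rejects at least a $\rho_{s+t}(h)$ fraction of the strings $z$. For each $z$ that $E$ rejects, the circuit $D(\cdot,z)$ avoids $f$, so it rejects at least a $\rho_s(f)$ fraction of the strings $y$.
\end{proof}

\begin{theorem}[Stretching theorem \cite{TZ24}]\label{thm:main}
The family $g_N$ of Algorithm~\ref{alg} is demi-bits. More precisely, if $b_n$ has a circuit of size $t$, then
\[
\Hdh(g_N)\;\ge\;\Hdh(b_n)/m-t .
\]
\end{theorem}

\begin{proof}
Let $s=\Hdh(g_N)$, which is finite because $g_N$ is not onto, and let $S=m(s+t)$. If $\Hdh(b_n)>S$, then \eqref{eq:dictionary} and $m$ applications of Lemma~\ref{lem:product} give
\[
1-\frac1s\;\ge\;\rho_s(g_N)\;\ge\;\prod_{i=0}^{m-1}\rho_{s+it}(b_n)\;\ge\;\Bigl(1-\frac1S\Bigr)^{m}\;\ge\;1-\frac mS\;=\;1-\frac1{s+t},
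\]
which is false. Hence $\Hdh(b_n)\le m(s+t)$, as claimed.

Finally, $m\le N$ and $n\ge N^{1-c}/2-1$, and we may take $t\le N^{O(1)}$. So $g_N$ has polynomial-size circuits. If $\Hdh(b_n)\ge2^{n^\varepsilon}$ for all large $n$, then $\Hdh(g_N)\ge 2^{n^\varepsilon}/N-N^{O(1)}\ge2^{N^\delta}$ for each $0<\delta<\varepsilon(1-c)$ and all large $N$.
\end{proof}

\begin{remark*}
Up to the change in circuit size, a rejection rate $\rho$ for $b_n$ becomes exactly $\rho^m$ for $g_N$. Indeed, if $C$ avoids $b_n$ and rejects a $\rho$ fraction of its inputs, then the disjunction of $m$ copies of $C$, one per block, avoids $g_N$ and rejects a $\rho^m$ fraction. The hybrid argument gives the lower bound $1-m(1-\rho)$, which is vacuous once $\rho\le1-1/m$.
\end{remark*}

\subsection{Application to weak demi-bits}

The map $x\mapsto x0$ has rejection rate at least $1/2$ at every size, because its image is half of all strings. Any noticeable improvement on this trivial rate already gives a demi-bit.

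\begin{proposition}\label{prop:weak}
Let $b_n:\bits^n\to\bits^{n+1}$ be a generator. Suppose that for some $0<\varepsilon\le1$, some positive integer $d$ and all large $n$,
\[
\rho_{2^{n^\varepsilon}}(b_n)\;\ge\;1/2+n^{-d}.
\]
Then a demi-bit exists.
\end{proposition}

\begin{proof}
Let $m=n^{d+1}$, $L=m(n+1)$ and $\ell=mn+1$. Let $f:\bits^{mn}\to\bits^L$ be the product of $m$ copies of $b_n$. Identify the affine maps $A:\mathbb F_2^L\to\mathbb F_2^\ell$ with the strings of length $\ell(L+1)$, and set
\[
F_n(A,x)=\bigl(A,\;A(f(x))\bigr).
\]
This map has polynomial-size circuits. It sends $q(n)$ bits to $q(n)+1$ bits, where $q(n)=\ell(L+1)+mn$ is a polynomial in $n$.

Let $n$ be large, let $s=\lfloor2^{n^\varepsilon/2}\rfloor$, and let $D$ of size at most $s$ avoid $F_n$. Let $T(y)$ guess $A$ and run $D(A,A(y))$, and let $R$ be the set of strings that $T$ rejects. The circuit $T$ avoids $f$ and has size at most $s+n^{O(1)}$. Apply Lemma~\ref{lem:product} $m$ times. All sizes involved are at most $s+n^{O(1)}\le2^{n^\varepsilon}$, so
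\[
|R|\;\ge\;2^L\bigl(1/2+n^{-d}\bigr)^m\;=\;2^{mn}\bigl(1+2n^{-d}\bigr)^m\;\ge\;2^{mn+2n},
\]
where the last step uses $1+u\ge2^u$ for $0\le u\le1$.

By the definition of $T$, the circuit $D$ rejects $(A,v)$ whenever $v\in A(R)$. Fix $v$ and choose $A$ uniformly. The number of $y\in R$ with $A(y)=v$ is a sum of pairwise independent indicators. Its mean is $\mu=|R|/2^\ell\ge2^{2n-1}$ and its variance is at most $\mu$. By Chebyshev's inequality it is zero with probability at most $1/\mu$. Hence
\[
\rho_s(F_n)\;\ge\;1-2^{1-2n}\;>\;1-1/s .
\]

For a general large seed length $N$, take the largest $n$ with $q(n)\le N$ and use $F_n\times\id$. By Lemma~\ref{lem:product} and \eqref{eq:dictionary}, its demi-hardness exceeds $s$. Since $n=N^{\Omega(1)}$, we have $s=2^{N^{\Omega(1)}}$.
\end{proof}

\section{Conclusion and future directions}

Demi-bits can be stretched because rejection rates multiply under direct products. Two questions raised in \cite{Rud97,TZ24} are not settled by this argument.
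\begin{itemize}
\item Can every demi-bit be stretched by linearly or polynomially many bits? The direct product gains one bit per block, so a different construction is needed.
\item Does a demi-bit yield a pseudorandom function generator of exponential demi-hardness? This would base the barrier against nondeterministic natural proofs on demi-bits alone.
\end{itemize}

\end{document}
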